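\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremknown}{Theorem}
\newtheorem*{corollarywon}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[Plainly simple embeddings and antiflips]{Plainly simple embeddings and antiflips: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the minimal resolution of a cyclic quotient surface singularity. Park, Shin and Urz\'ua proved that each plainly simple embedding of a rational homology ball $B_{p,q}$ in $V$ is produced by finitely many antiflips of a trivial family. Their proof identifies the outcome of the minimal model program (MMP) by comparing components of the deformation space of the singularity. We replace that theory by one identity between intersection numbers on a blow-up of $V$, which supplies a curve to flip until the central fiber is $V$. The same identity excludes plainly simple embeddings in chains of $(-2)$-spheres, with no use of flips.
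\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $0<q<p$, the Wahl singularity $\frac{1}{p^2}(1,pq-1)$ provides two fillings of the lens space $L(p^2,pq-1)$. One is the Milnor fiber $B_{p,q}$ of its $\Q$-Gorenstein smoothing, which is a rational homology ball. The other is its minimal resolution $C_{p,q}$, a linear plumbing of $2$-spheres. Exchanging $B_{p,q}$ for $C_{p,q}$ inside a $4$-manifold is the \emph{rational blow-up}, and the opposite exchange is the \emph{rational blow-down}.

Khodorovskiy~\cite{Kho} calls an embedding of $B_{p,q}$ \emph{simple} when its rational blow-up has the same effect as a sequence of ordinary blow-ups. The first examples were found by Kirby calculus.

\begin{theoremknown}[{Khodorovskiy~\cite[Theorem~1.2]{Kho}}]
The disk bundle over $S^2$ with Euler number $-p-1$ contains a simply embedded $B_{p,1}$.
\end{theoremknown}

Park--Park--Shin~\cite{PPS} used $3$-fold flips to embed every $B_{p,q}$ in a suitable linear plumbing, and Owens~\cite{Owe} recovered these embeddings topologically. Park--Shin--Urz\'ua~\cite{PSU} then showed that flips account for all embeddings which are \emph{plainly simple} (Definition~\ref{def:plain}). The purpose of this note is to give a short proof of their theorem.

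\begin{theorem}[{\cite[Theorem~1.1]{PSU}; see Theorem~\ref{thm:main} for details}]\label{thm:intro}
Let $V$ be a regular neighborhood of a linear chain of $2$-spheres with self-intersections at most $-2$. Any plainly simple embedding $B_{p,q}\hookrightarrow V$ is obtained from a trivial family over a disk, with central fiber $V$, by finitely many antiflips.
\end{theorem}

\begin{corollarywon}[{\cite[Corollary~3.6]{PSU}; see Corollary~\ref{cor:An}}]
If all spheres of the chain have self-intersection $-2$, then no $B_{p,q}$ has a plainly simple embedding in $V$.
\end{corollarywon}

The embedding determines a degeneration of $V$ to a surface $X$ with a Wahl singularity. One flips $K$-negative curves for as long as there are any, and the problem is to show that the process cannot stop at a singular surface. In \cite{PSU} the last surface is recognized as an M-resolution and assigned to a component of the deformation space by the correspondence of Koll\'ar--Shepherd-Barron~\cite{KSB}. That component is then shown to be the Artin component, using Wahl's formula for the dimensions of smoothing components~\cite{Wah81} and the maximality of the dimension of the Artin component.

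None of these results is needed here. The minimal resolution $\pi\colon W\to X$ is also a blow-up $\sigma\colon W\to V$. For the effective divisors $E=K_W-\sigma^*K_V$ and $\Delta=\pi^*K_X-K_W$, a count of curves gives $E^2=\Delta^2$, and therefore
\[
2\,K_X\cdot\pi_*E=(E+\Delta)^2 .
\]
The right side is negative unless $X=V$. So there is always a next curve to flip. As in \cite{PSU}, we take the existence and termination of $3$-fold flips as known. We do not need their classification.

Apart from \cite{PSU}, the closest result is Urz\'ua~\cite[Theorem~3.4]{Urz}, which treats projective degenerations with birational fibers. There a singular end product is excluded by an inequality for plurigenera due to Kawamata~\cite[Lemma~2.4]{Kaw}. Our Lemma~\ref{lem:key} can be viewed as a local, numerical counterpart of that step. The idea of intersecting the exceptional divisors of a blow-down with a Wahl chain appears in the length bounds of Rana~\cite{Ran} and Evans--Smith~\cite{ES}.

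Section~\ref{sec:prelim} collects standard facts on Wahl singularities and flips. Section~\ref{sec:main} contains the identity and the proofs of the two statements above.

\section{Preliminaries}\label{sec:prelim}

Let $S=\{z\in\mathbb{C}^2:|z|\le1\}/\mu_m$ be a closed neighborhood of a cyclic quotient singularity. Let $V\to S$ be its minimal resolution, with exceptional chain $B_1,\dots,B_r$ and $B_i^2=-b_i\le-2$. Every plumbing in Theorem~\ref{thm:intro} is diffeomorphic to such a $V$. A \emph{curve} means an irreducible compact complex curve.

\subsection{Wahl singularities}

A \emph{model} is a normal surface $X$ with a proper bimeromorphic morphism $X\to S$ which is an isomorphism near the boundary. Its singularities are rational, since that of $S$ is. All its curves are exceptional over $S$, so their intersection matrix is negative definite. We write $\rho(X)$ for the number of curves, which equals $b_2(X)$. A \emph{Wahl model} is a model whose singular points, if any, are Wahl singularities.

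The following formula is well known.

\begin{lemma}\label{lem:wahl}
Let $\pi\colon W\to X$ be the minimal resolution of a Wahl model, and let $\ell$ be the number of curves it contracts. Write $\pi^*K_X=K_W+\Delta$. Then $\Delta$ is effective and $\Delta^2=-K_W\cdot\Delta=-\ell$.
\end{lemma}

\begin{proof}
It suffices to treat one point $\frac1{p^2}(1,pq-1)$, with chain $A=A_1+\dots+A_\ell$ and $A_i^2=-a_i$. The coefficients of $\Delta$ are positive, and those of $A_1$ and $A_\ell$ are $1-q/p$ and $q/p$; see \cite[\S2.1]{HTU}. Hence $(K_W+A)\cdot\Delta=-1$ by adjunction. The inductive description of Wahl chains \cite[Proposition~3.11]{KSB} gives $\sum(a_i-2)=\ell+1$. Since $(K_W+\Delta)\cdot A_i=0$ for all $i$, we get $A\cdot\Delta=-K_W\cdot A=-\ell-1$ and then $-\Delta^2=K_W\cdot\Delta=\ell$.
\end{proof}

\subsection{Smoothings and flips}

Let $\D$ be a small disk, which we shrink whenever necessary. A \emph{$\Q$-Gorenstein smoothing} of a model $X$ is a proper flat family $\X\to\D$ such that $X_0=X$, the fibers $X_t$ with $t\ne0$ are smooth, and $K_\X$ is $\Q$-Cartier. The fibers have boundary, and near it the family is required to be a differentiable product.

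Suppose $X$ has only quotient singularities. Then $X_t$ is obtained by replacing a neighborhood of each singular point $x$ by its Milnor fiber, whose second Betti number we denote by $\mu_x$. The links are rational homology spheres, so Mayer--Vietoris gives
\begin{equation}\label{eq:b2}
b_2(X_t)=\rho(X)+\sum_x\mu_x .
\end{equation}
Each $x$ is a rational double point or of type $\frac1{dp^2}(1,dpq-1)$ by \cite[Proposition~3.10]{KSB}, and $\mu_x=0$ exactly when $x$ is a Wahl singularity.

\begin{remark}\label{rem:exist}
Every Wahl model $X$ has a $\Q$-Gorenstein smoothing. Indeed, let $\overline X$ be obtained by putting $X$ in place of $S$ in $\mathbb{P}^2/\mu_m$. A section of $\Omega^1\otimes\Omega^2$ on the smooth locus of $\overline X$ pulls back, by Hartogs' theorem, to a section of $\Omega^1_{\mathbb{P}^2}(-3)$, so it is zero. By Serre duality $H^2(\overline X,T_{\overline X})=0$. Hence all deformations of the singular points extend to $\overline X$ \cite[(6.4)]{Wah81}, and we restrict such an extension to $X$.
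\end{remark}

Let $\X$ be a terminal analytic $3$-fold, and let $\X\to\Y$ be a contraction whose exceptional set is a curve $C$ with $K_\X\cdot C<0$. By Mori~\cite[Theorem~0.4.1]{Mor}, its \emph{flip} exists. This is a proper bimeromorphic morphism $\X^+\to\Y$ whose exceptional set is a nonempty union of curves over the image of $C$, with $\X^+$ terminal and $K_{\X^+}$ relatively ample. The inverse of $\X\dashrightarrow\X^+$ is an \emph{antiflip}. By Shokurov's theorem, there is no infinite sequence of such flips: the number of exceptional divisors of discrepancy less than $1$ is finite, and each flip lowers it \cite[Theorem~6.17]{KM98}.

The next statement is the usual step of the semi-stable MMP; see HTU~\cite[Theorem~5.3]{HTU} and Urz\'ua~\cite[Section~2]{Urz}. It is normally stated for projective surfaces, so we recall the argument, which is local.

\begin{proposition}\label{prop:flip}
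Let $\X\to\D$ be a $\Q$-Gorenstein smoothing of a Wahl model $X$, and suppose that the fibers $X_t$, $t\neq0$, contain no $(-1)$-curve. Then any curve $C\subset X$ with $K_X\cdot C<0$ can be flipped. The flip $\X^+\to\D$ is a $\Q$-Gorenstein smoothing of a Wahl model, and $X_t^+=X_t$ for $t\ne0$.
\end{proposition}

\begin{proof}
Contracting $C$ gives a model $Y$. Since $Y$ has rational singularities, the contraction extends near $C$ to a contraction $\X\to\Y$ over $\D$ \cite[Theorem~1.4]{Wah76}, \cite[\S11]{KM92}. The $3$-fold $\X$ is terminal \cite[Corollary~3.6]{KSB}, and $-K_\X$ is ample over $\Y$. A contracted curve in $X_t$, $t\ne0$, would have negative square and negative canonical degree, so it would be a $(-1)$-curve. Thus only $C$ is contracted. The flip therefore exists, and it leaves $\X\setminus C$ unchanged.

By inversion of adjunction the pair $(\X,X)$ is purely log terminal. The flip preserves this property, because $X$ is the divisor of the function $t$. Hence the new central fiber $X^+$ is normal and has quotient singularities \cite[3.38, 5.50, 5.51]{KM98}. It maps to $Y$, so it is a model. Now \eqref{eq:b2} gives
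\[
\rho(X)=b_2(X_t)=\rho(X^+)+\sum_{x\in X^+}\mu_x .
\]
One curve was replaced by at least one, so $\rho(X^+)\ge\rho(X)$. Hence all $\mu_x$ vanish, and $X^+$ is a Wahl model.
\end{proof}

\section{Plainly simple embeddings and MMP}\label{sec:main}

\begin{definition}[{\cite[Definition~3.1]{PSU}}]\label{def:plain}
An embedding $B_{p,q}\hookrightarrow V$ is \emph{plainly simple} if its rational blow-up $W$ is obtained from $V$ by ordinary blow-ups, and each sphere of $C_{p,q}\subset W$ is the proper transform of some $B_i$ or of an exceptional sphere.
\end{definition}

Fix such an embedding. As in \cite[Section~3]{PSU}, we perform the blow-ups holomorphically, so that the spheres of $C_{p,q}$ are curves on a complex surface $W$. Contracting them gives a Wahl model $X$. Let $\X\to\D$ be any $\Q$-Gorenstein smoothing of $X$. For $t\neq0$ the fiber $X_t$ is the rational blow-down of $W$, and the Milnor fiber $M_t\subset X_t$ of the singular point is the ball that is glued in. So there is a diffeomorphism of pairs
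\begin{equation}\label{eq:pair}
(M_t\subset X_t)\;\cong\;(B_{p,q}\subset V).
\end{equation}

The following lemma is the key step. It involves no deformations.

\begin{lemma}\label{lem:key}
Let $X$ be any Wahl model with $\rho(X)=r$. Then either $X=V$, or $X$ contains a curve $C$ with $K_X\cdot C<0$.
\end{lemma}

\begin{proof}
Let $\pi\colon W\to X$, $\ell$ and $\Delta$ be as in Lemma~\ref{lem:wahl}. Since $W$ is a resolution of $S$, it maps to $V$ by a composition $\sigma\colon W\to V$ of blow-ups, say $k$ of them. Counting the curves on $W$ in two ways gives $r+k=\rho(X)+\ell$, so $k=\ell$. If $k=0$, then $X=W=V$.

Suppose $k>0$. Write $K_W=\sigma^*K_V+E$, where $E$ is the sum of the total transforms of the $k$ exceptional curves. Then $E$ is effective and nonzero, and
\[
K_W\cdot E=E^2=-k=-\ell=\Delta^2 .
\]
By the projection formula,
\begin{equation}\label{eq:key}
2\,K_X\cdot\pi_*E=2(K_W+\Delta)\cdot E=E^2+\Delta^2+2\,\Delta\cdot E=(E+\Delta)^2 .
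\end{equation}
The divisor $E+\Delta$ is nonzero, so its square is negative by negative definiteness. Hence some component $C$ of the effective divisor $\pi_*E$ has $K_X\cdot C<0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\X\to\D$ be a smoothing associated as above with a plainly simple embedding $B_{p,q}\hookrightarrow V$. There is a finite sequence of flips over $\D$,
\[
\X=\X_1\dashrightarrow\X_2\dashrightarrow\dots\dashrightarrow\X_n,
\]
such that the central fiber $X_{n,0}$ of $\X_n$ is $V$. The family $\X_n\to\D$ is differentiably trivial. A trivialization carries $M_t\subset X_t=X_{n,t}$ to a ball in $X_{n,0}$, and the resulting pair is diffeomorphic to $(B_{p,q}\subset V)$.
\end{theorem}

\begin{proof}
A nonzero class $u=\sum u_iB_i\in H_2(V;\mathbb{Z})$ satisfies
\[
-u^2\;\ge\;u_1^2+(u_1-u_2)^2+\dots+(u_{r-1}-u_r)^2+u_r^2\;\ge\;2 .
\]
So by \eqref{eq:pair}, the fibers $X_t$ with $t\ne0$ have $b_2=r$ and contain no $(-1)$-curve.

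Suppose we have reached a $\Q$-Gorenstein smoothing $\X_i$ of a Wahl model $X_{i,0}$, with these same fibers $X_t$. Then $\rho(X_{i,0})=r$ by \eqref{eq:b2}. If $X_{i,0}\ne V$, Lemma~\ref{lem:key} gives a $K$-negative curve, and Proposition~\ref{prop:flip} flips it to a family $\X_{i+1}$ of the same kind. Flips terminate, so $X_{n,0}=V$ for some $n$.

All fibers of $\X_n\to\D$ are smooth, so the family is differentiably trivial by Ehresmann's theorem. The last assertion now follows from \eqref{eq:pair}.
\end{proof}

Reading the sequence from right to left gives Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:An}
If $b_i=2$ for all $i$, then there is no plainly simple embedding $B_{p,q}\hookrightarrow V$.
\end{corollary}

\begin{proof}
Such an embedding would give a singular Wahl model $X$, with $\rho(X)=r$ by \eqref{eq:b2} and \eqref{eq:pair}. We use the notation of the proof of Lemma~\ref{lem:key}, where now $k=\ell>0$. Since $K_V\cdot B_i=0$ for all $i$, we have $E\cdot\Delta=K_W\cdot\Delta=\ell$. Thus $(E+\Delta)^2=-\ell+2\ell-\ell=0$, which contradicts negative definiteness.
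\end{proof}

\begin{example}
Let $V$ be a neighborhood of a $(-4)$-curve. Two blow-ups give a chain $A_1,A_2,C$ with self-intersections $-5,-2,-1$, and $A_1\cup A_2$ is the chain of $C_{3,1}$. Here $E=A_2+2C$ and $\Delta=\frac23A_1+\frac13A_2$. We find $K_X\cdot\pi_*C=-\frac23$, and both sides of \eqref{eq:key} equal $-\frac83$.
\end{example}

\begin{remark}
The word ``trivial'' in Theorem~\ref{thm:intro} has to be understood differentiably. The last flipped curve is the exceptional set of a small contraction, so it does not move to nearby fibers. Hence $\X_n$ is not a holomorphic product.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} does not use that $X$ has only one singular point. It applies equally to several disjoint balls $B_{p_j,q_j}\subset V$ whose simultaneous rational blow-up satisfies Definition~\ref{def:plain}.
\end{remark}

\end{document}
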